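# Filtrations of Brownian motions on graphs: simulation and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every pair of Brownian motions on star graphs, with arbitrary Feller–Wentzell boundary conditions and started at the centers, we decide whether one can be produced from the other in real time. Any number of auxiliary Wiener processes may be used. Apart from the stopped, reflected and skew motions, which need no driver, this is possible only by lumping edges and redirecting jumps according to an explicit rule. The theorems of Tsirelson and Warren are the case of a constant driver. We classify the filtrations of all these processes up to isomorphism, and find those that can be driven by a Lévy noise. We also show that the filtration of standard Brownian motion on a metric graph with all degrees at least three determines the pointed universal cover of the graph, and nothing more.

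## 1. Introduction

### 1.1. Boundary conditions on a star graph

Let $S$ consist of finitely many half-lines, called edges, glued at a common origin $\mathfrak 0$, and let $|x|$ be the distance from $x\in S$ to $\mathfrak 0$. A Brownian motion on $S$ is a Feller process whose generator is a restriction of $f\mapsto\frac12f''$. On one half-line these processes go back to Feller [10] and Wentzell [23], and their paths were constructed by Itô and McKean [12]. On graphs, continuous motions were described by Kostrykin, Potthoff and Schrader [13].

Bobrowski and Pilipenko [5] describe all Brownian motions on $S$. They correspond to the boundary conditions
$$
\tfrac\alpha2f''(\mathfrak 0)-\sum_i\beta_if_i'(0)+\gamma f(\mathfrak 0)=\int[f(x)-f(\mathfrak 0)]\,m(\mathrm dx),\tag{1.1}
$$
where $\alpha,\beta_i,\gamma\ge0$ and $m$ is a measure on $S\setminus\{\mathfrak 0\}$.

We regard killing as a jump to a cemetery $\dagger$ with $|\dagger|=\infty$, and write
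$$
S^*=(S\setminus\{\mathfrak 0\})\cup\{\dagger\},\qquad \nu=m+\gamma\delta_\dagger,\qquad \|\beta\|=\sum_i\beta_i .
$$
The parameters $(\alpha,\beta,\nu)$ are determined up to a common positive factor. They satisfy $\int(1\wedge|x|)\,\mathrm d\nu<\infty$, and either $\alpha+\|\beta\|>0$ or $\nu$ is infinite. All motions on star graphs will start at $\mathfrak 0$.

Three kinds of motion will be called *tame*.

1. The *stopped* motion, with $\beta=0$ and $\nu=0$, is constant.
2. The *reflected* motion has $\alpha=0$, $\nu=0$ and one positive $\beta_i$.
3. The *skew* motion has $\alpha=0$, $\nu=0$ and two positive $\beta_i$.

The last two are strong solutions of stochastic equations and generate the filtration of one Wiener process [11]. All other motions will be called *wild*. Thus a motion is wild if $\nu\ne0$, or if $\alpha\|\beta\|>0$, or if at least three $\beta_i$ are positive.

### 1.2. The theorems of Tsirelson and Warren

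The construction in [5], which extends that of [3], uses one Wiener process for each edge and gives each its own random clock. One would like to know when a single clock suffices, as it does for Itô's equations, and what noise is then required. The following notion of real-time transformation is the one used in [19, 20].

**Definition 1.1.** Let $W=(W_1,W_2,\dots)$ be independent Wiener processes, independent of a process $X$. Let $\mathcal H$ be the usual filtration generated by $X$ and $W$. We say that $X$ *drives* $Y$ if there is an $\mathcal H$-adapted copy of $Y$ whose natural filtration is immersed in $\mathcal H$, that is, all of whose martingales are $\mathcal H$-martingales.

For a Markov process $Y$, immersion means that $Y$ is Markov relative to $\mathcal H$, so the input does not reveal the future of the output. Two processes have *isomorphic filtrations* if copies of them on one probability space generate the same filtration.

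Barlow, Pitman and Yor [2] asked whether Walsh's process [21] generates a Brownian filtration. The answer, and its analogue for sticky motion, are as follows.

**Theorem 1.2** (Tsirelson [19], Warren [22]). *Wiener processes alone drive neither Walsh's process with three or more edges nor sticky reflecting Brownian motion.*

Barlow, Émery, Knight, Song and Yor [1] developed Tsirelson's method and studied the splitting multiplicity, an integer invariant that distinguishes Walsh's processes by the number of their edges. Walsh's process with more than two edges, like sticky motion, is therefore a source of randomness of a new kind. We know of no result that compares these sources in terms of the weights, the stickiness, the jumps or the lengths of edges.

### 1.3. The goal of the paper

Our aim is to make this comparison for all motions satisfying (1.1), and to see how much of a graph its filtration retains.

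1. We give a necessary and sufficient condition for one motion on a star graph to drive another (Theorem 3.1). It is shown in [5, Section 7.4] that lumping edges together turns one motion into another. For continuous wild motions this proves to be the only possibility. For motions with jumps there is one more mechanism, a mirror coupling.
2. We classify the filtrations of these motions up to isomorphism (Theorem 6.1). The filtration of a wild motion determines its boundary condition up to relabelling.
3. We classify the filtrations of continuous Brownian motions on metric graphs with wild vertices (Theorem 7.1). For standard motions the complete invariant is the pointed universal cover.
4. We show that a wild motion is driven by Wiener and Poisson noises exactly when $\alpha>0$ and $\beta=0$ (Theorem 8.1).

The main tool is a relative and quantitative form of Theorem 1.2, namely Proposition 4.1. Its proof does not use Theorem 1.2.

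### 1.4. Organization of the paper

Section 2 collects preliminaries and Section 3 states the main theorem. Section 4 contains the key estimate. Necessity is proved in Section 5, first for $\nu=0$ and then for $\nu\neq0$. Sufficiency and the isomorphism theorem are in Section 6. Sections 7 and 8 concern metric graphs and Lévy noises, and Section 9 is a synopsis. One lemma on excursions is proved in the Appendix.

## 2. Preliminaries

### 2.1. Martingale description

The motion $X$ with parameters $(\alpha,\beta,\nu)$ is obtained by Itô's synthesis [4], with delay coefficient $\alpha$, from the excursion measure
$$
n=\sum_i\beta_in_i+\int\mathsf P^{\mathfrak 0}_x\,\nu(\mathrm dx);
$$
compare [5, Sections 7.3 and 8]. Here $n_i$ is the measure of Brownian excursions along the $i$th edge, normalized by $n_i(\sup|e|>r)=1/r$. The law $\mathsf P_x^{\mathfrak 0}$ is that of Brownian motion started at $x$ and stopped at $\mathfrak 0$, and $\dagger$ is a trap.

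Let $X_i$ equal $|X|$ on the $i$th edge and $0$ elsewhere. The process and its local time $L$ have the following properties.

* **(B1)** $L$ is continuous and nondecreasing, starts at $0$, and grows only when $X=\mathfrak 0$. Moreover $\int_0^t\mathbb 1_{\{X=\mathfrak 0\}}\mathrm ds=\alpha L(t)$.
* **(B2)** $X$ jumps only from $\mathfrak 0$. The random measure of jump times and landing points has compensator $\mathrm dL(t)\,\nu(\mathrm dx)$.
* **(B3)** $X_i(t)=M_i(t)+\beta_iL(t)+\sum_{s\le t}\Delta X_i(s)$, where $M_i$ is a continuous local martingale with $\mathrm d\langle M_i\rangle=\mathbb 1_{\{X_i>0\}}\mathrm dt$.

Conversely, suppose that a càdlàg process satisfies (B1)–(B3) in a filtration $\mathcal H$. By Itô's formula it solves the martingale problem for the Feller generator given by (1.1). Hence it has the law of $X$ and is Markov relative to $\mathcal H$ [9, Theorem 4.4.1]. We call it an *$\mathcal H$-Brownian motion*. If (B1)–(B3) hold on $[0,\theta]$ only, we add the words *up to $\theta$*.

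Put $B=\sum_iM_i$. We note three consequences.

* **(F1)** Since $L$ is continuous, $X$ does not jump at predictable times. In particular it does not jump at the moment of returning to $\mathfrak 0$.
* **(F2)** $L$ grows immediately after every stopping time $\sigma$ with $X(\sigma)=\mathfrak 0$. Indeed, while $L$ is constant there are no jumps, and each $X_i$ is a nonnegative local martingale starting at $0$. So $X$ stays at $\mathfrak 0$, and by (B1) this takes no time.
* **(F3)** For a Borel set $A\subset S\setminus\{\mathfrak 0\}$, let $X^A$ equal $|X|$ during excursions that begin with a jump into $A$, and $0$ otherwise. Then $X^A$ is the sum of these jumps and of $\int\mathbb 1_{\{X^A>0\}}\mathrm dB$. This is clear if $A$ is bounded away from $\mathfrak 0$, and follows in general by passing to the limit.

Let $X^c$ equal $X$ during excursions that begin continuously, and $\mathfrak 0$ otherwise. Subtracting the formula in (F3) from (B3) gives
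$$
X_i^c=\int\mathbb 1_{\{X_i^c>0\}}\mathrm dB+\beta_iL.\tag{2.1}
$$

### 2.2. The filtration of the driver

Let $\mathcal H$ be generated by $X$ and $W$ as in Definition 1.1. We use three standard facts.

* **(H1)** For a finite stopping time $\tau$, the $\sigma$-field $\mathcal H_\tau$ is generated, up to null sets, by $\tau$ and the path of $(X,W)$ stopped at $\tau$.
* **(H2)** Every $\mathcal H$-local martingale is a constant plus stochastic integrals with respect to $B$, $W$ and the compensated jump measure of $X$. This follows from the Kunita–Watanabe representation theorem for Markov processes [14] and Itô's formula.
* **(H3)** Let $g$ run over the starting times of the excursions $e_g$ of $X$, and let $\mathbb W$ be the law of $W$. If $F_t(\omega;e,w)\ge0$ is measurable for the product of the predictable and Borel $\sigma$-fields, the exit formula [16] states that
$$
\mathsf E\sum_gF_g\big(e_g,W(g+\cdot)-W(g)\big)=\mathsf E\int_0^\infty(n\otimes\mathbb W)(F_t)\,\mathrm dL(t).
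$$

In what follows, $Y$ is a motion on a star graph $\tilde S$, with parameters $(\tilde\alpha,\tilde\beta,\tilde\nu)$ and local time $\tilde L$.

**Lemma 2.1.** *An $\mathcal H$-Brownian motion $Y$ jumps only when $X$ does. There is a predictable family of maps $T_t\colon S^*\to\tilde S^*\cup\{\mathfrak 0\}$ with the following property. At every jump time $t$ of $X$, the point $T_t(X(t))$ is the landing point of $Y$, or $\mathfrak 0$ if $Y$ does not jump.*

*Proof.* Choose a Borel injection $f\colon\tilde S^*\to(0,1]$ with $f(y)\le|y|$. The sum of $f(Y(s))$ over the jump times $s\le t$ of $Y$, minus $\tilde L(t)\int f\,\mathrm d\tilde\nu$, is a local martingale. By (H2), it jumps only at jump times of $X$, and there by $\varphi_t(X(t))$ with $\varphi$ predictable. Put $T_t=f^{-1}\circ\varphi_t$ where this is defined, and $T_t=\mathfrak 0$ elsewhere. ∎

The counterpart for excursions that begin continuously is proved in the Appendix.

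**Lemma 2.2.** *Let $Y$ be an $\mathcal H$-Brownian motion up to a stopping time $\theta$, with $|Y|=|X|$ on $[0,\theta)$. There is a predictable family of maps $\Psi_t$ from edges of $S$ to edges of $\tilde S$ with the following two properties. Whenever $X$ leaves $\mathfrak 0$ continuously along edge $i$ at a time $g<\theta$, the motion $Y$ leaves along edge $\Psi_g(i)$. On $[0,\theta]$,*
$$
\tilde\beta_j\,\mathrm d\tilde L=\sum_{i:\Psi_t(i)=j}\beta_i\,\mathrm dL\qquad\text{for all }j.\tag{2.2}
$$

## 3. The main theorem

Tame motions are driven by every process, since $W$ is available. For wild ones, define the *reach* of $X$ by
$$
\mathfrak r=\begin{cases}\infty,&\alpha>0,\\ \nu\text{-}\operatorname{ess\,sup}|x|,&\alpha=0.\end{cases}
$$

**Theorem 3.1.** *Let $X$ and $Y$ be Brownian motions on star graphs, and let $Y$ be wild. The following are equivalent.*

*(a) $X$ drives $Y$.*

*(b) $X$ drives $Y$ without the help of $W$.*

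*(c) After the parameters of $Y$ are multiplied by a suitable positive constant:*

* *$\tilde\alpha=\alpha$;*
* *$\tilde\beta_j=\sum_{i:\Psi(i)=j}\beta_i$ for some map $\Psi$ from edges of $S$ to edges of $\tilde S$;*
* *$\tilde\nu$ is the image of $\nu$ under a Borel map $T\colon S^*\to\tilde S^*$ such that, for $\nu$-almost all $x$,*
$$
|Tx|=|x|,\qquad\text{or}\qquad|Tx|>|x|\ \text{ and }\ |x|+|Tx|\ge\mathfrak r.\tag{3.1}
$$

Taking $X$ constant, we recover Theorem 1.2. The following special cases show what is new.

1. The symmetric Walsh process with $l$ edges drives the one with $k\ge3$ edges if and only if $k$ divides $l$. So a hundred edges do not drive three, however many Wiener processes are added.
2. Sticky reflecting motions with different positive stickiness do not drive one another, in either direction.
3. If $\mathfrak r=\infty$, then (3.1) says that each jump either keeps its length or is made fatal.
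4. If $\mathfrak r<\infty$, a gap appears. On the half-line, the motion with parameters $(0,1,\delta_{1/4}+\delta_1)$ drives the one with parameters $(0,1,\delta_y+\delta_1)$ exactly when $y=\frac14$ or $y\ge\frac34$.

Clearly (b) implies (a). We show that (a) implies (c) in Section 5, and that (c) implies (b) in Section 6.

## 4. A relative form of the theorems of Tsirelson and Warren

The next proposition says that all the local time of a wild motion must be accumulated while the motion is using something other than Wiener noise.

**Proposition 4.1.** *Let $\mathcal H$ be generated by a filtration $\mathcal E$ and an independent sequence $W$ of independent Wiener processes. Let $\kappa\le1$ be a stopping time. Let $Y$ be a continuous adapted process on a star graph, with $Y(0)=\mathfrak 0$, such that on $[0,\kappa]$*
$$
Y_i=M_i+\beta_iL,\qquad\mathrm d\langle M_i\rangle=\mathbb 1_{\{Y_i>0\}}\mathrm dt .
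$$
*Here $\|\beta\|=1$, the $M_i$ are continuous local martingales, and $L$ is continuous, nondecreasing, starts at $0$ and grows only when $Y=\mathfrak 0$. Assume one of the following:*

*(i) at least three $\beta_i$ are positive;*

*(ii) $\mathrm dL=\lambda\,\mathrm dt$ with $\lambda$ bounded.*

*Put $M=\sum_iM_i$. Let $\Gamma$ be a predictable set such that $\int_0^{\cdot\wedge\kappa}\mathbb 1_{\Gamma^c}\mathrm dM$ is a stochastic integral with respect to $W$. Then*
$$
\mathsf EL(\kappa)\le\liminf_{\varepsilon\to0}\frac1{2\varepsilon}\,\mathsf E\int_0^\kappa\mathbb 1_\Gamma\mathbb 1_{\{0<|Y|<\varepsilon\}}\mathrm dt .\tag{4.1}
$$

The idea of comparing two copies with slightly different noises is Tsirelson's, and so is the inequality in Step 1 for case (i); see [19, 1]. Simplified proofs of his theorem were given in [6, 7], and Warren [22] applied the comparison to sticky motion. Steps 2–4 give the bound in terms of $\Gamma$ that we need.

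*Proof.* Put $R=|Y|=M+L$. By Skorokhod's lemma, $\sup_{t\le\kappa}R$ and $L(\kappa)$ are square integrable. Let $\phi_\varepsilon(x)=(\varepsilon-x)_+^2/(2\varepsilon)$. Itô's formula gives
$$
\mathrm d\phi_\varepsilon(R)=\phi_\varepsilon'(R)\,\mathrm dM-\mathrm dL+\tfrac1{2\varepsilon}\mathbb 1_{\{0<R<\varepsilon\}}\mathrm dt.\tag{4.2}
$$
Since $\phi_\varepsilon(R)\le\phi_\varepsilon(0)=\varepsilon/2$, it follows that
$$
\frac1{2\varepsilon}\,\mathsf E\int_0^\kappa\mathbb 1_{\{0<R<\varepsilon\}}\mathrm dt\le\mathsf EL(\kappa).\tag{4.3}
$$

Fix $\rho\in(0,1)$. Take two copies of the whole system, marked by one and two primes, which share $\mathcal E$ and satisfy $W''=\rho W'+\sqrt{1-\rho^2}\,\hat W$ with $\hat W$ an independent copy of $W$. Both copies of $\mathcal H$ are immersed in the joint filtration, and the joint law is symmetric. All integrals below run over $[0,\kappa^*]$, where $\kappa^*=\kappa'\wedge\kappa''$.

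Write $\mathrm d\langle M',M''\rangle=c\,\mathrm dt$, so that $|c|\le\mathbb 1_{\{R'>0,R''>0\}}$. Outside $\Gamma'$ we have $\mathrm dM'=h'\cdot\mathrm dW'$ with $|h'|\le1$. Also $\langle W',M''\rangle=\rho\langle W'',M''\rangle$. Hence
$$
|c|\le\rho\quad\text{outside }\Gamma'.\tag{4.4}
$$

For any integrable $\mathcal H_\infty$-measurable $\xi$ with values in a separable Banach space, $\mathsf E\|\xi'-\xi''\|\to0$ as $\rho\to1$. To see this, approximate $\xi$ by bounded variables that depend continuously on finitely many values of $W$. Applying this to the paths of $Y$ and $L$ stopped at $\kappa$, we obtain
$$
b:=\mathsf E\sup_{t\le\kappa^*}\sum_i|Y_i'-Y_i''|\to0,\qquad\mathsf EL'(\kappa^*)\to\mathsf EL(\kappa).
$$

**Step 1.** We show that $a:=\mathsf E\int\mathbb 1_{\{R''>0\}}\mathrm dL'$ tends to $0$ as $\rho\to1$.

In case (ii) we may assume that $\lambda=0$ when $R>0$. Then $a\le\mathsf E\int|\lambda'-\lambda''|\,\mathrm dt\to0$.

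In case (i), discard the edges with $\beta_i=0$, which $Y$ never enters, and let $k\ge3$ be the number of the others. The process $U_i=(Y_i'-Y_i'')/\beta_i$ is a martingale plus $L'-L''$. Let $s_i=\operatorname{sgn}U_i$ where $U_i\ne0$, and $s_i=\mathbb 1_{\{R'=0\}}-\mathbb 1_{\{R''=0\}}$ where $U_i=0$. Tanaka's formula holds with either choice $\pm1$ of $\operatorname{sgn}0$, so $|U_i|-\int s_i\,\mathrm dU_i$ is nondecreasing.

The sum $\sum_is_i$ equals $k-2$ when $R'=0<R''$, equals $2-k$ when $R''=0<R'$, and vanishes when $R'=R''=0$. Therefore $2(k-2)a\le b/\min_i\beta_i$, which tends to $0$.

**Step 2.** We show that
$$
\frac1{2\varepsilon}\,\mathsf E\int\mathbb 1_{\{0<R'<\varepsilon,\ R''=0\}}\mathrm dt\le b+2a.\tag{4.5}
$$
Let $\psi$ be the even function with $\psi(0)=\psi'(0)=0$ and $\psi''=\varepsilon^{-1}\mathbb 1_{(-\varepsilon,\varepsilon)}$. For $D=R'-R''$,
$$
b\ge\mathsf E\psi(D(\kappa^*))=\frac1{2\varepsilon}\,\mathsf E\int\mathbb 1_{\{|D|<\varepsilon\}}\mathrm d\langle D\rangle+\mathsf E\int\psi'(D)\,(\mathrm dL'-\mathrm dL'').
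$$
The last term is at least $-2a$, because $|\psi'|\le1$ and $\psi'(0)=0$. On $\{R''=0<R'\}$ we have $\mathrm d\langle D\rangle=\mathrm dt$. This proves (4.5).

**Step 3.** We show that, for fixed $\rho$ and $K$,
$$
\lim_{\varepsilon\to0}\frac1\varepsilon\,\mathsf E\int\mathbb 1_{(\Gamma')^c}\mathbb 1_{\{0<R'<\varepsilon,\ 0<R''<K\varepsilon\}}\mathrm dt=0.\tag{4.6}
$$
Apply Itô's formula to $r_\eta=(\eta+R'^2+R''^2)^{1/2}$, where $\eta>0$. The local time terms vanish. If $\Sigma$ is the covariance rate of $(M',M'')$ and $v=(R',R'')$, the drift is
$$
\frac1{2r_\eta}\Big(\operatorname{tr}\Sigma-\frac{\langle\Sigma v,v\rangle}{r_\eta^2}\Big)\ge\frac{\lambda_{\min}(\Sigma)}{2r_\eta}\ge0 .
$$
By (4.4), $\lambda_{\min}(\Sigma)\ge1-\rho$ outside $\Gamma'$ when $R',R''>0$. Letting $\eta\to0$ gives
$$
\mathsf E\int\mathbb 1_{(\Gamma')^c}\mathbb 1_{\{R'>0,R''>0\}}\frac{\mathrm dt}{r_0}\le\frac{2\,\mathsf Er_0(\kappa^*)}{1-\rho}<\infty .
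$$
On the set in (4.6) we have $r_0<\varepsilon\sqrt{1+K^2}$, so (4.6) follows by dominated convergence.

**Step 4.** Fix a $C^2$ function $\chi\colon[0,\infty)\to[0,1]$ with $\chi(0)=1$ and $\chi'(0)=0$ that vanishes on $[1,\infty)$. Below, $\chi$ and its derivatives are evaluated at $R''/(K\varepsilon)$. Integrating the product $\phi_\varepsilon(R')\chi$ by parts and using (4.2), we get
$$
\mathsf E\int\chi\,\mathrm dL'\le\frac\varepsilon2+\mathsf E\int\Big[\frac{\chi}{2\varepsilon}\mathbb 1_{\{0<R'<\varepsilon\}}+\frac{\phi_\varepsilon(R')\chi''}{2K^2\varepsilon^2}\mathbb 1_{\{R''>0\}}+\frac{\phi_\varepsilon'(R')\chi'c}{K\varepsilon}\Big]\mathrm dt .
$$
Recall that $\phi_\varepsilon\le\varepsilon/2$ and $|\phi'_\varepsilon|\le\mathbb 1_{[0,\varepsilon)}$. By (4.3), used with $K\varepsilon$ and with $\varepsilon$, the last two terms contribute at most $C/K$. The constant $C$ depends only on $\chi$ and $\mathsf EL(\kappa)$.

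Split the first term according to whether $R''=0$ and whether the time lies in $\Gamma'$. Since $\mathsf EL'(\kappa^*)\le a+\mathsf E\int\chi\,\mathrm dL'$, the estimates (4.5) and (4.6) yield
$$
\mathsf EL'(\kappa^*)\le3a+b+\frac CK+\liminf_{\varepsilon\to0}\frac1{2\varepsilon}\,\mathsf E\int_0^\kappa\mathbb 1_\Gamma\mathbb 1_{\{0<R<\varepsilon\}}\mathrm dt .
$$
Let $K\to\infty$ and then $\rho\to1$. ∎

## 5. Proof of necessity in Theorem 3.1

Throughout this section $\mathcal H$ is generated by $X$ and $W$, and $Y$ is a wild $\mathcal H$-Brownian motion.

### 5.1. The driver is closer to the center

**Lemma 5.1.** *Almost surely, $|Y(t)|\ge|X(t)|$ for all $t$.*

*Proof.* We first show that $Y=\mathfrak 0$ implies $X=\mathfrak 0$. Otherwise the optional section theorem gives a stopping time $\sigma$, finite with positive probability, at which $Y=\mathfrak 0$ and $X\ne\mathfrak 0$. Condition on $\sigma<\infty$. Let $d>\sigma$ be the next zero of $X$, possibly infinite, and put $\kappa=(d-\sigma)\wedge1$. We claim that $\tilde L(\sigma+\kappa)=\tilde L(\sigma)$, which contradicts (F2).

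Suppose that $\tilde\nu\neq0$. Since $X$ has no jumps in $(\sigma,\sigma+\kappa]$, neither has $Y$, by Lemma 2.1. The claim follows from (B2).

Suppose that $\tilde\nu=0$, and normalize so that $\|\tilde\beta\|=1$. As $Y$ is wild, it satisfies (i) or (ii) of Proposition 4.1. Complete $B$ to a Wiener process $\hat B$ by using an independent noise when $|X|\in\{0,\infty\}$. Consider the filtration generated by $\mathcal H_\sigma$ and the increments of $(\hat B,W)$ after $\sigma$.

Between $\sigma$ and $d$, the path of $X$ is a function of $X(\sigma)$ and these increments. So $\kappa$ is a stopping time of the new filtration. By (H1), the processes $Y(\sigma+\cdot\wedge\kappa)$ and $\tilde L(\sigma+\cdot\wedge\kappa)$ are adapted to it, and the stopped martingales in (B3) remain martingales. Up to their initial values, all martingales of this filtration are integrals with respect to $(\hat B,W)$. Proposition 4.1, with $\mathcal E\equiv\mathcal H_\sigma$ and $\Gamma=\emptyset$, proves the claim.

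Now fix $t$. By what we have shown and (F1), the first zero of $X$ from time $t$ on comes no later than that of $Y$. Given $\mathcal H_t$, the two waiting times are distributed as the times Brownian motion needs to travel the distances $|X(t)|$ and $|Y(t)|$. Hence $|Y(t)|\ge|X(t)|$ almost surely. Right-continuity completes the proof. ∎

### 5.2. The case of $\nu=0$

By Lemma 2.1 we have $\tilde\nu=0$, and we normalize so that $\|\tilde\beta\|=1$. We first show that $\|\beta\|>0$ and $\alpha\le\|\beta\|\tilde\alpha$. This is clear if $\alpha=0$, so let $\alpha>0$.

The martingale $B$ does not move when $X=\mathfrak 0$. By (H2), Proposition 4.1 therefore applies with $\mathcal E$ the filtration of $X$, with $\kappa=1$ and with $\Gamma=\{X\ne\mathfrak 0\}$. Let $f$ be continuous, with $\mathbb 1_{[0,\delta]}\le f\le\mathbb 1_{[0,2\delta]}$. By Lemma 5.1,
$$
\mathsf E\tilde L(1)\le\liminf_{\varepsilon\to0}\frac1{2\varepsilon}\,\mathsf E\int_0^1f(|Y|)\mathbb 1_{\{0<|X|<\varepsilon\}}\mathrm dt=\|\beta\|\,\mathsf E\int_0^1f(|Y|)\,\mathrm dL .
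$$
The equality holds because $\frac1{2\varepsilon}\int_0^t\mathbb 1_{\{0<|X|<\varepsilon\}}\mathrm ds\to\|\beta\|L(t)$ in $L^2$, uniformly on $[0,1]$, as (4.2) and (4.3) show. Letting $\delta\to0$ and using (B1) for both motions, we obtain
$$
\mathsf E\tilde L(1)\le\|\beta\|\,\mathsf E\int_0^1\mathbb 1_{\{Y=\mathfrak 0\}}\mathrm dL=\frac{\|\beta\|\tilde\alpha}{\alpha}\,\mathsf E\tilde L(1).
$$
Since $\mathsf E\tilde L(1)>0$, the assertion follows.

We may now normalize so that $\|\beta\|=1$, and then $\alpha\le\tilde\alpha$. For the reverse inequality, Lemma 5.1 gives $\tilde\alpha\tilde L(1)\le\alpha L(1)$, and also
$$
\mathsf EL(1)=\mathsf E|X(1)|\le\mathsf E|Y(1)|=\mathsf E\tilde L(1).
$$
Hence $\tilde\alpha=\alpha$.

It follows that $|X|$ and $|Y|$ have the same law. Being ordered, they are equal, and so $\tilde L=L$. Formula (2.2), with $\theta=\infty$ and evaluated at one typical pair $(t,\omega)$, provides the map $\Psi$ in (c).

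### 5.3. The case of $\nu\ne0$

Here $\mathfrak r>0$, and the possibility of a jump of $X$ restricts the position of $Y$.

**Lemma 5.2.** *Almost surely, for all $t$, either $|Y(t)|=|X(t)|$ or $|X(t)|+|Y(t)|\ge\mathfrak r$.*

*Proof.* Let $\mu\in[0,\infty]$ be the largest constant for which the random set $\{X=\mathfrak 0,\ 0<|Y|<\mu\}$ is almost surely empty. We begin by showing that $\mu\ge\mathfrak r$.

Suppose that $\mu<r<\nu\text{-}\operatorname{ess\,sup}|x|$. Choose a stopping time $\sigma$, finite with positive probability, at which $X=\mathfrak 0$ and $0<|Y|<r$. Let $\sigma'>\sigma$ be the time when $|Y|$ leaves $(0,r)$. By Lemma 5.1, $X$ makes no jump longer than $r$ in $(\sigma,\sigma']$. By (B2), $L$ is constant there, contrary to (F2). Thus $\mu\ge\nu\text{-}\operatorname{ess\,sup}|x|>0$.

Next suppose that $\alpha>0$ and $\mu<\infty$. Let $\zeta$ denote the duration of an excursion. By (H3) and $L(h)\le h/\alpha$,
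$$
\mathsf E\int_0^h\mathbb 1_{\{X\ne\mathfrak 0\}}\mathrm dt\le\frac h\alpha\,n(\zeta\wedge h)=o(h).
$$
So there are arbitrarily small $h$ with $\mathsf P(X(h)=\mathfrak 0)>\frac34$. Choose such an $h$ and an $\eta>0$ for which Brownian motion, started anywhere in $[\mu,\mu+\eta]$, has probability greater than $\frac14$ of staying positive up to time $h$ and ending below $\mu$.

By the maximality of $\mu$, there is a stopping time $\sigma$, finite with positive probability, at which $X=\mathfrak 0$ and $|Y|\in[\mu,\mu+\eta]$. At time $\sigma+h$ we then have $X=\mathfrak 0$ and $0<|Y|<\mu$ with positive probability. This contradiction shows that $\mu\ge\mathfrak r$ in all cases.

The condition in the lemma defines a closed subset of $[0,\infty]^2$, so it suffices to check it at a fixed $t$. Only the event $0<|X(t)|<|Y(t)|<\infty$ remains to be considered. We work conditionally on $\mathcal H_t$. Up to the next zero $\tau$ of $X$, both $|X|$ and $|Y|$ are Wiener processes. Therefore
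$$
D=|Y|-|X|\qquad\text{and}\qquad Q=|Y|^2-|X|^2
$$
are nonnegative local martingales on $[t,\tau]$. Since $D^2\le Q$, the martingale $D$ is bounded in $L^2$.

At time $\tau$ we have $D(\tau)\in\{0\}\cup[\mathfrak r,\infty)$ and $Q(\tau)=D(\tau)^2$. If $\mathfrak r=\infty$, this forces $D(t)=0$, so the event is null. If $\mathfrak r<\infty$, then
$$
Q(t)\ge\mathsf E[Q(\tau)\mid\mathcal H_t]\ge\mathfrak r\,\mathsf E[D(\tau)\mid\mathcal H_t]=\mathfrak rD(t).
$$
Dividing by $D(t)$ gives $|X(t)|+|Y(t)|\ge\mathfrak r$. ∎

Let $\theta>0$ be the first time at which $|Y|\ge1\wedge\frac{\mathfrak r}2$. By Lemmas 5.1 and 5.2, $|Y|=|X|$ on $[0,\theta)$. By Lemmas 2.1 and 5.1, the two motions have the same jump times in $[0,\theta]$, and at these times $Y(t)=T_t(X(t))$. Comparing compensators gives, for Borel $A\subset\tilde S^*$,
$$
\tilde\nu(A)\,\mathrm d\tilde L=\nu(T_t^{-1}A)\,\mathrm dL\qquad\text{on }[0,\theta].\tag{5.1}
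$$

Since $\nu\ne0$ and $L(\theta)>0$, such jumps occur with positive probability, so $\tilde\nu\ne0$. Taking $A$ with $0<\tilde\nu(A)<\infty$, we see that $\mathrm d\tilde L=c_t\,\mathrm dL$ on $[0,\theta]$. For $\mathrm dL\otimes\mathsf P$-almost all $(t,\omega)$ with $t\le\theta$, the following statements hold.

* The map $T_t$ satisfies (3.1) $\nu$-almost everywhere, by (B2) and Lemmas 5.1 and 5.2.
* It carries $\nu$ to $c_t\tilde\nu$, by (5.1). In particular $0<c_t<\infty$.
* $\alpha=c_t\tilde\alpha$, by (B1).
* $c_t\tilde\beta_j=\sum_{i:\Psi_t(i)=j}\beta_i$, by (2.2).

These pairs $(t,\omega)$ form a set of positive measure. Any one of them gives (c). ∎

## 6. Lumping edges and redirecting jumps

### 6.1. Proof of sufficiency in Theorem 3.1

Assume (c). We build $Y$ from $X$ by the following rules, which apply whenever both motions are at their centers.

1. An excursion of $X$ that begins continuously on edge $i$ is copied onto edge $\Psi(i)$.
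2. If $X$ jumps to $x$ and $|Tx|=|x|<\infty$, the excursion is copied onto the edge containing $Tx$.
3. If $X$ jumps to $x$ and $Tx=\dagger$, then $Y$ jumps to $\dagger$ and stays there.
4. If $X$ jumps to $x$ and $|x|<|Tx|<\infty$, then $Y$ jumps to $Tx$. It moves along its edge with $\mathrm d|Y|=-\mathrm dB$ until $|Y|=|X|$. It then moves with $\mathrm d|Y|=\mathrm dB$ until both motions are at their centers.

Rule 4 is needed only if $\mathfrak r<\infty$. In that case $\alpha=0$ and $X$ is never killed, so $B$ is a Wiener process.

During the mirror phase, $|X|+|Y|$ is nondecreasing by (B3), and by (3.1) it starts at or above $\mathfrak r$. So $|Y|\ge\mathfrak r$ whenever $X$ jumps, and $X$ cannot jump above $Y$. The two distances therefore meet, at a level at least $\mathfrak r/2$, before $Y$ reaches its center. Thus $Y$ performs an ordinary Brownian excursion from $Tx$. The points $x$ that invoke rule 4 have finite $\nu$-measure, since $|Tx|\ge\mathfrak r/2$ for them. Hence the rule is used finitely often in bounded time.

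Put $\mathrm d\tilde L=\mathbb 1_{\{Y(t-)=\mathfrak 0\}}\mathrm dL$. Then (B1) and (B2) hold for $Y$ with parameters $\alpha$ and $\tilde\nu$. While only rules 1 and 2 are in use,
$$
Y_j=\sum_{i:\Psi(i)=j}X_i^c+X^{A_j},
$$
where $A_j$ is the set of $x$ such that $|Tx|=|x|$ and $Tx$ lies on edge $j$. So (B3) follows from (F3) and (2.1). It clearly holds under rules 3 and 4 as well. Therefore $Y$ is a Brownian motion relative to the filtration of $X$, with the required parameters. ∎

### 6.2. Isomorphism

Let $\bar m$ be the image of $m$ under $x\mapsto|x|$. Let $\pi(r)$ be the probability vector that describes how $m$ divides jumps of length $r$ among the edges. Call two vectors *similar* if their positive entries agree up to order.

**Theorem 6.1.** *For wild motions $X$ and $Y$ on star graphs, the following are equivalent.*

*(a) Their filtrations are isomorphic.*

*(b) Each drives the other.*

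*(c) After the parameters of $Y$ are multiplied by a positive constant, the two motions have the same $\alpha$, $\gamma$ and $\bar m$, the vectors $\beta$ and $\tilde\beta$ are similar, and $\pi(r)$ and $\tilde\pi(r)$ are similar for $\bar m$-almost all $r$.*

By Theorem 3.1, a tame motion never drives a wild one. Tame motions have trivial or Brownian filtrations. So Theorem 6.1 completes the classification.

*Proof.* Clearly (a) implies (b). Assume (b). Theorem 3.1 gives a map $T$ carrying $\nu$ to $c\tilde\nu$ and a map $\tilde T$ carrying $\tilde\nu$ to $\tilde c\nu$. Here $c$ and $\tilde c$ are the two normalizing constants. The composition $U=\tilde T\circ T$ carries $\nu$ to $c\tilde c\,\nu$ and satisfies $|Ux|\ge|x|$.

We claim that $c\tilde c=1$. If $\alpha+\|\beta\|>0$, this follows by comparing these parameters. Otherwise $\nu$ is infinite. By (3.1) there is a $\delta>0$ such that $|Ux|<\delta$ implies $|Ux|=|x|$. Hence
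$$
0\le(c\tilde c-1)\,\nu(|x|>r)\le c\tilde c\,\nu(|x|\ge\delta),
$$
and letting $r\to0$ proves the claim.

The sets $\{|x|>r\}\subset\{|Ux|>r\}$ now have the same finite measure for every $r>0$. So $U$, and with it $T$ and $\tilde T$, preserves lengths almost everywhere. This gives the equality of $\gamma$ and of $\bar m$. It also shows that, for almost all $r$, each of $\pi(r)$ and $\tilde\pi(r)$ is a lumping of the other. The same holds for $\beta$ and $\tilde\beta$. A lumping that does not reduce the number of positive entries merely permutes them, so (c) follows.

Finally, assume (c). We can choose $\Psi$ bijective on the edges of positive weight, and $T$ length-preserving and bijective outside null sets. The construction of Section 6.1 is then undone by the same construction with $\Psi^{-1}$ and $T^{-1}$. This proves (a). ∎

## 7. Metric graphs

Let $G$ be a metric graph with a nonempty, at most countable set of vertices, each of finite degree. Edge lengths lie in $(0,\infty]$ and are bounded away from $0$. An infinite edge has only one end. Loops and multiple edges are allowed, so we speak of the half-edges at a vertex.

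Each vertex $v$ carries a stickiness $\alpha_v\ge0$ and positive weights $\beta_v(e)$ on its half-edges, with sum $1$. Brownian motion on $G$, started at $v$, runs as the star graph motion with parameters $(\alpha_v,\beta_v,0)$ until it has traversed a whole edge. It then starts afresh from the vertex it has reached [13]. A vertex is *wild* if its degree is at least three or $\alpha_v>0$.

Given a coloring of the vertices, the *type* of a half-edge consists of its length and the color of its far end, if there is one. The coloring is *equitable* if any two vertices of the same color have the same stickiness, and their half-edges admit a bijection that preserves weights and types.

**Theorem 7.1.** *Let all vertices of $G$ and $\tilde G$ be wild. The Brownian motions started at vertices $u\in G$ and $w\in\tilde G$ have isomorphic filtrations if and only if $u$ and $w$ have the same color in some equitable coloring of $G\sqcup\tilde G$.*

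*Proof.* Given such a coloring, fix a bijection of half-edges for each pair of vertices of the same color. Let $X$ be the motion on $G$. When $X$ and $Y$ are at such a pair, let $Y$ follow $X$ through the bijection until an edge has been traversed. The motions are then again at vertices of the same color. The resulting $Y$ is the Brownian motion on $\tilde G$, and $X$ is recovered from it by the inverse bijections.

For the converse, color each vertex of $G\sqcup\tilde G$ by the isomorphism class of the filtration of the motion started there. We must show that this coloring is equitable. Let $u$ and $w$ have the same color, and let $X$ and $Y$ start at them and generate the same filtration $\mathcal H$.

**Step 1.** *$X$ and $Y$ are at vertices at the same times.* Inside an edge, $X$ is a Wiener process. The first part of the proof of Lemma 5.1 therefore applies, provided that $\kappa$ is also cut off when $Y$ leaves a small ball around its vertex. Then exchange the roles of $X$ and $Y$.

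**Step 2.** *At any finite stopping time $\sigma$ at which $X$ and $Y$ are at vertices, these have the same color.* By (H1), $Y(\sigma+t)$ is a function of $\mathcal H_\sigma$-measurable data and of $(X(\sigma+s))_{s\le t}$, and conversely. Under the conditional law given $\mathcal H_\sigma$, the shifted processes are thus Brownian motions that generate the same filtration.

**Step 3.** Let $\sigma$ be a finite stopping time at which $X$ lies inside an edge, at distances $p\le q\le\infty$ from its ends. Let $\tau$ be the time of the next visit to a vertex. By Step 1 it is the same for both motions.

The conditional law of $\tau-\sigma$ has mean $pq$, and its Laplace transform at $\lambda$ is $\exp(-(p+o(1))\sqrt{2\lambda})$ as $\lambda\to\infty$. So it determines $p$ and $q$, and these distances are the same for $Y$.

By Step 2, the colors of $X(\tau)$ and $Y(\tau)$ have the same conditional law. If $p<q<\infty$, the near end has probability greater than $\frac12$. Hence the near ends have the same color, and so do the far ends.

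**Step 4.** Let $\delta$ be less than half the infimum of the edge lengths, and let $\theta$ be the first time $X$ is at distance $\delta$ from $u$. By Step 3, up to $\theta$ the processes are star graph motions with $|X|=|Y|$. So their local times agree, and $\alpha_u=\alpha_w$.

Lemma 2.2 involves only paths up to $\theta$, so it applies; formally, continue $X$ after $\theta$ on the star. It gives maps $\Psi_t$ that carry $\beta_u$ to $\beta_w$. By Step 3, the half-edges occupied at time $\theta$ have the same type. By (H3), applied to excursions that reach distance $\delta$,
$$
\sum_e\frac{\beta_u(e)}\delta\,\mathsf E\int_0^\theta\mathbb 1_{\{\Psi_t(e)\text{ and }e\text{ have different types}\}}\,\mathrm dL=0 .
$$
Thus some type-preserving map carries $\beta_u$ to $\beta_w$. It is onto, because all weights are positive. By symmetry $u$ and $w$ have the same degree, so the map is a bijection. ∎

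The *standard* motion is the one with $\alpha_v=0$ and equal weights at each vertex.

**Corollary 7.2.** *Let $G$ and $\tilde G$ be connected, with all degrees at least three. The standard Brownian motions started at vertices $u$ and $w$ have isomorphic filtrations if and only if some isometry of the universal covers takes a lift of $u$ to a lift of $w$.*

*Proof.* A motion and its lift generate the same filtration, so the condition is sufficient.

Conversely, lift the coloring of Theorem 7.1 to the covers and construct the isometry outwards from the roots. Suppose that two vertices have just been matched. They have the same color, and the half-edges leading back to their parents have the same type. Since the weights are equal, the bijection of half-edges can be chosen to match these two. It then matches the children. ∎

Finite graphs with a common cover have a common finite cover, also when their edges carry labels [15, 17]. So for compact graphs as in Corollary 7.2, the filtrations are isomorphic for suitable starting vertices exactly when the graphs have a common finite cover.

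## 8. Motions driven by a Lévy noise

We say that a Lévy noise drives $Y$ if Definition 1.1 is satisfied with $X$ replaced by a time-homogeneous Poisson random measure. The equation for sticky motion has no strong solution [8]. The next result shows that this obstruction disappears when reflection is replaced by jumps, however small and frequent.

**Theorem 8.1.** *A wild motion $Y$ with parameters $(\alpha,\beta,\nu)$ is driven by a Lévy noise if and only if $\alpha>0$ and $\beta=0$.*

*Proof.* Suppose that $Y$ is so driven. In the filtration of the noise, every continuous martingale is a constant plus an integral with respect to $W$. If $\alpha\|\beta\|>0$, or if three $\beta_i$ are positive, then by (2.1) Proposition 4.1 applies to $Y^c$ with $\Gamma=\emptyset$. It gives $L(1)=0$, contrary to (F2).

It remains to exclude the case $\alpha=0$, $\nu\ne0$. In this case the predictable set $\{t\colon Y(t-)=\mathfrak 0\}$ has Lebesgue measure zero, so it contains no atom of the Poisson measure. Martingales jump only at such atoms, and hence $Y$ never jumps. This contradicts (B2) and (F2).

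Conversely, let $\alpha=1$ and $\beta=0$. The jump measure of $Y$ has compensator $a(t)\,\mathrm dt\,\nu(\mathrm dx)$, where $a(t)=\mathbb 1_{\{Y(t-)=\mathfrak 0\}}$. Using independent noise when $a=0$, complete it to a Poisson measure $N$ with intensity $\mathrm dt\,\nu(\mathrm dx)$. Similarly, complete the continuous martingale part of $|Y|$ to a Wiener process $\hat B$. Being Poisson and Wiener in a common filtration, $N$ and $\hat B$ are independent. It suffices to show that $Y$ is adapted to them.

Let $\tau(s,x)$ be the first $t>s$ with $|x|+\hat B(t)-\hat B(s)=0$. For a predictable process $v$, put
$$
(\mathcal Kv)(t)=\int_{(0,t)\times S^*}v(s)\,\mathbb 1_{\{\tau(s,x)\ge t\}}\,N(\mathrm ds,\mathrm dx).
$$
Every excursion of $Y$ begins with a jump, and excursions are disjoint. Therefore $a=1-\mathcal Ka$, $\mathrm dt\otimes\mathsf P$-almost everywhere.

In the norm $\|v\|_\lambda=\int_0^\infty\mathrm e^{-\lambda t}\mathsf E|v(t)|\,\mathrm dt$, the strong Markov property of $\hat B$ and the compensation formula give
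$$
\|\mathcal Kv\|_\lambda\le\|v\|_\lambda\,\frac1\lambda\int\big(1-\mathrm e^{-\sqrt{2\lambda}|x|}\big)\,\nu(\mathrm dx).
$$
The factor on the right is $O(\lambda^{-1/2})$. For large $\lambda$ we thus have $a=\sum_{k\ge0}(-\mathcal K)^k1$. Hence $a$ agrees almost everywhere with a process that is predictable for the filtration of $(\hat B,N)$. The jumps of $Y$ are the atoms of $N$ at which $a=1$, and together with $\hat B$ they determine $Y$. ∎

## 9. Synopsis

The local time of a continuous wild motion cannot be produced by Wiener noise, as (4.1) makes precise, and jumps cannot be produced by it either. A wild motion can therefore visit its center only when its driver does. This forces the two distances from the centers to agree at small scales, and leaves only the lumping of edges and the redirection of jumps allowed by (3.1).

As a result, the filtration of a wild motion on a star graph retains the stickiness, the killing rate, the weights and the lengths of jumps. On a graph with wild vertices it retains the lengths of edges as well.

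We have not determined which motions on general metric graphs drive one another, nor what the filtration retains of tame vertices that lie between wild ones.

## 10. Appendix: proof of Lemma 2.2

Number the edges of $\tilde S$. For each rational $q>0$, use (H1) to choose a Borel functional $y_q$ of the path of $(X,W)$ on $[0,q]$, with values among these numbers. We require that $y_q$ almost surely equal the edge of $Y(q)$ whenever $q<\theta$ and $Y(q)$ lies inside an edge.

Given $(t,\omega)$ and a pair $(e,w)$, form the path that follows $(X,W)(\omega)$ before $t$ and continues as $(e,W(t)+w)$. Let $\Lambda_t(\omega;e,w)$ be the upper limit of $y_q$ on this path, as $q\downarrow t$ through rationals greater than $t$. This function is measurable in the sense of (H3). For fixed $(t,\omega)$, it depends only on the germ of $(e,w)$ at time $0$.

The germ $\sigma$-field is trivial under $n_i\otimes\mathbb W$. Indeed, on paths over $[0,h]$, the restriction of $n_i$ to $\{\zeta>h\}$ is equivalent to the law of the three-dimensional Bessel process. Blumenthal's zero–one law applies to that process paired with $W$.

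Hence $\Lambda_t(\omega;\cdot)$ is $n_i\otimes\mathbb W$-almost everywhere equal to a constant $\Psi_t(\omega)(i)$, which is predictable by Fubini's theorem. Apply (H3) to the indicator of the event that $e$ starts continuously on edge $i$ and $\Lambda_t\ne\Psi_t(i)$. It shows that, almost surely, this event occurs for no excursion of $X$. For an excursion that starts at $g<\theta$, the value of $\Lambda_g$ is the edge along which $Y$ leaves. This proves the first assertion.

Consequently, on $[0,\theta)$,
$$
Y_j^c(t)=\sum_i\mathbb 1_{\{\Psi_{g_i(t)}(i)=j\}}X_i^c(t),
$$
where $g_i(t)$ is the last zero of $X_i^c$ before $t$. We have $g_i(t)=t$ for $\mathrm dL$-almost all $t$. By the balayage formula [18, Theorem VI.4.2] and (2.1), the finite variation part of the right-hand side is
$$
\sum_i\beta_i\int\mathbb 1_{\{\Psi_t(i)=j\}}\mathrm dL .
$$
By (2.1) for $Y$, that of the left-hand side is $\tilde\beta_j\tilde L$. This gives (2.2). ∎

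## References

[1] M. T. Barlow, M. Émery, F. B. Knight, S. Song and M. Yor, Autour d'un théorème de Tsirelson sur des filtrations browniennes et non browniennes, *Séminaire de Probabilités XXXII*, Lecture Notes in Math. 1686 (1998), 264–305.

[2] M. T. Barlow, J. Pitman and M. Yor, On Walsh's Brownian motions, *Séminaire de Probabilités XXIII*, Lecture Notes in Math. 1372 (1989), 275–293.

[3] E. Bayraktar, J. Zhang and X. Zhang, Walsh spider diffusions as time changed multi-parameter processes, arXiv:2204.07101.

[4] R. M. Blumenthal, *Excursions of Markov Processes*, Birkhäuser, 1992.

[5] A. Bobrowski and A. Pilipenko, Analytic and stochastic description of Brownian motions on star graphs, arXiv:2511.20039.

[6] B. De Meyer, Une simplification de l'argument de Tsirelson sur le caractère non-brownien des processus de Walsh, *Séminaire de Probabilités XXXIII*, Lecture Notes in Math. 1709 (1999), 217–220.

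[7] M. Émery and M. Yor, Sur un théorème de Tsirelson relatif à des mouvements browniens corrélés et à la nullité de certains temps locaux, *Séminaire de Probabilités XXXII*, Lecture Notes in Math. 1686 (1998), 306–312.

[8] H.-J. Engelbert and G. Peskir, Stochastic differential equations for sticky Brownian motion, *Stochastics* 86 (2014), 993–1021.

[9] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[10] W. Feller, The parabolic differential equations and the associated semi-groups of transformations, *Ann. of Math.* 55 (1952), 468–519.

[11] J. M. Harrison and L. A. Shepp, On skew Brownian motion, *Ann. Probab.* 9 (1981), 309–313.

[12] K. Itô and H. P. McKean, Brownian motions on a half line, *Illinois J. Math.* 7 (1963), 181–231.

[13] V. Kostrykin, J. Potthoff and R. Schrader, Brownian motions on metric graphs, *J. Math. Phys.* 53 (2012), 095206.

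[14] H. Kunita and S. Watanabe, On square integrable martingales, *Nagoya Math. J.* 30 (1967), 209–245.

[15] F. T. Leighton, Finite common coverings of graphs, *J. Combin. Theory Ser. B* 33 (1982), 231–238.

[16] B. Maisonneuve, Exit systems, *Ann. Probab.* 3 (1975), 399–411.

[17] W. D. Neumann, On Leighton's graph covering theorem, *Groups Geom. Dyn.* 4 (2010), 863–872.

[18] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[19] B. Tsirelson, Triple points: from non-Brownian filtrations to harmonic measures, *Geom. Funct. Anal.* 7 (1997), 1096–1142.

[20] B. Tsirelson, Within and beyond the reach of Brownian innovation, *Doc. Math.*, Extra Vol. ICM III (1998), 311–320.

[21] J. B. Walsh, A diffusion with a discontinuous local time, *Astérisque* 52–53 (1978), 37–45.

[22] J. Warren, On the joining of sticky Brownian motion, *Séminaire de Probabilités XXXIII*, Lecture Notes in Math. 1709 (1999), 257–266.

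[23] A. D. Wentzell, On boundary conditions for multidimensional diffusion processes, *Theory Probab. Appl.* 4 (1959), 164–177.
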